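# Sharp Asymptotics for the Optimal Lifetime of Controlled Metastable Weakly Interacting Finite State Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how long a controller can hold an $N$-particle weakly interacting jump system near one of several stable equilibria of its mean field limit. Particles may jump simultaneously, and reversibility is not assumed. The rates are of order $N$ and can be adjusted by amounts of order $\sqrt N$. When the cheapest escape follows a single nondegenerate path to a saddle, we show that the largest mean lifetime is
$$(1+o(1))\,\mathcal K\,\Xi^{-1}\exp(NS+\sqrt N S_1).$$
The constants $S$, $S_1$ and $\mathcal K$ are computed along the escape path. The factor $\Xi$ is the limiting value of a family of ergodic control problems, with exponential running costs, for the diffusion that describes fluctuations at the equilibrium. We construct feedback policies that attain the optimal lifetime to any prescribed relative accuracy, and we determine exactly when $\Xi>1$.

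**AMS subject classifications:** Primary 60K35, 93E20, 60F10; secondary 60J28, 60J70.

**Keywords:** Mean field approximations, diffusion approximations, metastability, exit times, ergodic control, rate control, asymptotic optimality.

## 1. Introduction

Consider $N$ particles with finitely many states, whose jump rates depend on their empirical distribution. For large $N$ this distribution follows an ordinary differential equation (ODE), and a designer would choose the parameters so that the ODE has a desirable stable equilibrium. Budhiraja and Friedlander [6] studied how to keep the random system close to its nominal behavior by rate adjustments of order $\sqrt N$. They showed that on a bounded time interval this problem converges to a control problem for a linear diffusion, whose feedback controls are asymptotically near optimal.

The network that motivates [6] comes from [1], where it is shown to have several stable equilibria for some parameter values. In such a system the most costly departure from nominal behavior is a transition to another equilibrium. This takes a time exponential in $N$ (see [20, 21]), so it is invisible on bounded intervals. We ask how long the controls of [6] can delay the transition, how they should be used, and whether a diffusion control problem still plays a role.

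Optimal control of rare exits has been studied on the logarithmic scale, where it leads to differential games [8, 10]. On that scale the controls of [6] have no effect. The first order response of the exponent to a weak control appears in the physics literature [13, 19]. Sharp asymptotics for uncontrolled systems are given by Eyring–Kramers laws. See [5] for the reversible case, [3, 14, 15] for nonreversible dynamics with a Gibbs measure, [16] for noncharacteristic boundaries without one, and [4, 17] for formal derivations in general. We know of no earlier asymptotic equivalent for an *optimally controlled* metastable lifetime. The difficulty is that the equation for the value is nonlinear, and the invariant measure depends on a control that need have no regularity.

Our main result, Theorem 2.5, gives such an equivalent together with near optimal policies. An escape follows a known path, and at each point of this path one control opposes it best. Far from the equilibrium, the position tells the controller which point has been reached. Within distance $N^{-1/2}$ of the equilibrium it does not: escape attempts at different stages overlap, and they may call for different controls. The factor $\Xi$ is the price of this conflict, and it is determined by the controlled diffusion of [6]. Without control $\Xi=1$, and $\mathcal K$ is a prefactor of the type derived in [4]. The subject of this paper is the optimization.

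For the proof we integrate a family of Gaussian functions, traveling along the escape path, against the occupation measure of the controlled chain. At one end of the path the integral is a cost in the diffusion control problem. At the other end it is the escape rate. In between it grows by the regret of the control. This gives a bound for all controls (Theorem 5.2), and a policy with two modes attains the bound (Theorem 7.1). Several tools are borrowed. The error function profile at the saddle goes back to [18] and is used rigorously in [3]. Riccati equations along the escape path appear in [4, 17]. The change of measure is the logarithmic transformation of [9], and the excursion estimates follow [11].

Section 2 formulates the problem and the result. Section 3 gives localization and tightness estimates, and Section 4 constructs the test functions. Section 5 bounds the escape rate from below. Sections 6 and 7 construct the near optimal policies, and Section 8 contains examples.

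### 1.1. Notation

Throughout, $\theta=N^{-1/2}$. A prime on a matrix or vector denotes the transpose, $w^-=\max(-w,0)$, and $\Phi$ is the standard normal distribution function. Smooth means $C^\infty$. Positive constants $C,c$ may change from line to line and never depend on $N$ or on the control. They also do not depend on the parameters $\delta,K,\rho$ introduced later, except when this is shown by a subscript or when $c$ appears in an exponentially small error.

## 2. Problem Formulation and Main Results

### 2.1. Controlled System

Let $\mathcal S$ be the simplex of probability vectors on $n+1$ states, viewed as a subset of $\mathbb R^n$ with interior $\mathcal S^\circ$. Put $\mathcal S_N=\mathcal S\cap N^{-1}\mathbb Z^n$. Let $J\subset\mathbb Z^n$ be a finite set of jumps, each of which may move several particles, and let $\Lambda\subset\mathbb R^m$ be compact and convex. The empirical measure $X$ has controlled generator
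$$\mathcal L_N^u\varphi(x)=N\sum_{\nu\in J}\Gamma^N_\nu(x,u)\,[\varphi(x+\nu/N)-\varphi(x)],\qquad x\in\mathcal S_N,\ u\in\Lambda .$$
An admissible control is a progressively measurable $\Lambda$-valued process $U$, on some filtered space, such that $\varphi(X_t)-\int_0^t\mathcal L_N^{U_s}\varphi(X_s)\,ds$ is a martingale for all $\varphi$. It corresponds to the normalized control $\sqrt N U^N$ of [6].

**Condition 2.1.**

(a) The rates $\Gamma^N_\nu(x,u)\ge0$ vanish when $x+\nu/N\notin\mathcal S$, and converge uniformly on $\mathcal S_N\times\Lambda$ to Lipschitz functions $\Gamma_\nu(x)$.

(b) Uniformly in $u$ and on compact subsets of $\mathcal S^\circ$,
$$\Gamma^N_\nu(x,u)=\Gamma_\nu(x)+\theta\,\eta_\nu(x)\cdot u+\theta^2\zeta_\nu(x)+O(\theta^3),$$
where $\Gamma_\nu>0$, $\eta_\nu$ and $\zeta_\nu$ are smooth on $\mathcal S^\circ$.

(c) The nonnegative combinations of $J$ fill $\mathbb R^n$. The flow $F^t$ of $F=\sum_\nu\Gamma_\nu\nu$ maps $\mathcal S$ into $\mathcal S^\circ$ for $t>0$.

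### 2.2. Metastable Regime

Let
$$H(x,p)=\sum_\nu\Gamma_\nu(x)(e^{\nu\cdot p}-1),$$
and define $H^1\in\mathbb R^m$ and $H^2\in\mathbb R$ by replacing $\Gamma_\nu$ with $\eta_\nu$ and $\zeta_\nu$. Let $L(x,\cdot)$ be the Legendre transform of $H(x,\cdot)$. The action of a path is $I(\varphi)=\int L(\varphi,\dot\varphi)\,dt$. Write $d(x,x_1)$ for the infimum of the action over paths of any duration from $x$ to $x_1$. This function is locally Lipschitz on $\mathcal S^\circ\times\mathcal S^\circ$.

Fix an equilibrium $a$ of $F$ such that all eigenvalues of $A=DF(a)$ have negative real part. Let $D$ be its basin of attraction and let $V=d(a,\cdot)$. For a relatively open set $G\subset\mathcal S$, define
$$\tau=\inf\{t:X_t\notin G\},\qquad R_N(x)=\sup_U\mathbb E_x^U\tau .$$

**Condition 2.2.**

(a) There is an equilibrium $z\in\partial D$ at which $DF$ has one positive eigenvalue and $n-1$ eigenvalues with negative real part. Moreover $V(x)>V(z)=:S$ for all $x\in\partial D\setminus\{z\}$.

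(b) Hamilton's equations for $H$ have a solution $(\gamma,p):\mathbb R\to(D\cap\mathcal S^\circ)\times\mathbb R^n$ that tends to $(a,0)$ at $-\infty$ and to $(z,0)$ at $+\infty$, with $I(\gamma)=S$. Every $x\in D\setminus\{a\}$ with $V(x)+d(x,z)=S$ lies on $\gamma$.

(c) The function $V$ is smooth near $\gamma(\mathbb R)$. The bounded solutions of Hamilton's equations linearized along $(\gamma,p)$ are the multiples of $(\dot\gamma,\dot p)$.

(d) We have $\bar D\subset G$, and one branch of the unstable manifold of $z$ leaves $\bar G$. The points whose trajectories converge to $a$ or leave $\bar G$ are dense in $\mathcal S$.

Thus the most likely escape path $\gamma$, called the instanton, is unique and nondegenerate. Smoothness of $V$ at $z$, which can fail [17], is not assumed. A typical $G$ is the complement of small closed balls around the other stable equilibria. Set
$$q(s)=H^1(\gamma(s),p(s)),\qquad h(s)=\min_{u\in\Lambda}q(s)\cdot u,\qquad S_1=-\int_{-\infty}^\infty h(s)\,ds,$$
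and let $u^*(s)$ be a measurable choice of minimizer. Let $e$ be a left eigenvector of $DF(z)$ for its positive eigenvalue, oriented toward the branch in (d).

**Condition 2.3.** The minimizer $u^*(s)$ is unique for almost every $s$. For $q$ near $q_z=\sum_\nu(\nu\cdot e)\eta_\nu(z)$, the minimizer $\bar u(q)$ of $q\cdot u$ over $\Lambda$ is smooth in $q$, and
$$q\cdot(u-\bar u(q))\ge c|u-\bar u(q)|^2\qquad\text{for all }u\in\Lambda.$$

The second requirement holds when $\Lambda$ is a polytope and the minimizer for $q_z$ is unique. It also holds when $\Lambda$ is a ball and $q_z\ne0$.

### 2.3. Diffusion Control Problem

Let $B=\sum_\nu\nu\,\eta_\nu(a)'$ and $\Sigma=\sum_\nu\Gamma_\nu(a)\nu\nu'$. At the equilibrium, the limit diffusion of [6] is
$$dY=(AY+BU)\,dt+\Sigma^{1/2}dW,$$
with generator $\mathcal L^u$. Let $\mathcal P$ be the set of probability measures $\mu$ on $\mathbb R^n\times\Lambda$ such that $\int\mathcal L^u\varphi(Y)\,d\mu=0$ for all $\varphi\in C_c^\infty$. These are the ergodic occupation measures of the diffusion [2, Ch. 3].

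Let $M$ solve $AM+MA'+\Sigma=0$, and write $|Y|_*^2=Y'M^{-1}Y$. For $\xi\in\mathbb R^n$ put $\xi(s)=e^{-A's}\xi$ and
$$k(\xi,Y)=\exp\Big(\xi\cdot Y-\tfrac12\xi'M\xi-\int_{-\infty}^0\min_{u\in\Lambda}\xi(s)\cdot Bu\,ds\Big),$$
$$r(\xi,u)=\xi\cdot Bu-\min_{u_1\in\Lambda}\xi\cdot Bu_1 .$$
The least long run average of the running cost $k(\xi,\cdot)$ is
$$R(\xi)=\inf_{\mu\in\mathcal P}\int k(\xi,Y)\,d\mu ,$$
and we define $\Xi(\xi)=\lim_{s\to\infty}R(\xi(s))$.

**Lemma 2.4.** *For all $\mu\in\mathcal P$ and $\xi\in\mathbb R^n$,*
$$\int k(\xi(s),Y)\,d\mu=1+\int_{-\infty}^s\!\int k(\xi(t),Y)\,r(\xi(t),u)\,d\mu\,dt,\tag{2.1}$$
$$\int k(\xi,Y)\,e^{c|Y-M\xi|^2}d\mu\le Ce^{C|\xi|}.\tag{2.2}$$
*In particular $R(\xi(s))$ is nondecreasing in $s$ and $\Xi(\xi)\ge1$. Equality holds if and only if a single $u\in\Lambda$ minimizes $\xi(s)\cdot Bu$ for all $s\in\mathbb R$.*

*Proof.* For small $\kappa>0$ we have $\mathcal L^ue^{\kappa|Y|_*^2}\le C-e^{\kappa|Y|_*^2}$. Hence $\int e^{\kappa|Y|_*^2}d\mu\le C$ on $\mathcal P$, and exponentials are legitimate test functions. Differentiation gives
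$$(\partial_s+\mathcal L^u)k(\xi(s),Y)=r(\xi(s),u)\,k(\xi(s),Y),$$
which proves (2.1).

Since $r(\xi,u)\le C|\xi|$, Gronwall's lemma gives $\int k(\xi,Y)d\mu\le e^{C|\xi|}$ for every $\xi$. Applying this to $\xi+\tilde\xi$ yields
$$\int k(\xi,Y)e^{\tilde\xi\cdot(Y-M\xi)}d\mu\le\exp\big(\tfrac12\tilde\xi'M\tilde\xi+C|\tilde\xi|+C|\xi|\big).$$
Averaging over a centered Gaussian $\tilde\xi$ of small variance proves (2.2).

If a common minimizer exists, the corresponding constant control makes the last term of (2.1) vanish. Otherwise, by compactness, $\min_u\int_{-K}^Kr(\xi(s),u)ds>0$ for some $K$. Then (2.1) and the tightness of $\mathcal P$ give $R(\xi(K))>1$. ∎

### 2.4. Main Result

Let $s_N$ be the first time at which $\sqrt N|p(s)|=1$, and put $\xi_N=\sqrt N\,p(s_N)$. This unit vector is the momentum of the instanton as it leaves the region of Gaussian fluctuations. It turns with $\log N$ if the instanton spirals out of $a$. Every sequence of values of $N$ has a subsequence along which $\xi_N$ converges.

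**Theorem 2.5.** *Suppose Conditions 2.1–2.3 hold, and let $x_N\in\mathcal S_N$ converge to $a$. Let $\mathcal K\in(0,\infty)$ be given by (4.7), and put*
$$\mathcal T_N=\mathcal K\exp(NS+\sqrt NS_1).$$
*Let $N\to\infty$ along a sequence on which $\xi_N\to\xi$. Then:*

*(i) $1\le\Xi(\xi)\le C$ and $R_N(x_N)/\mathcal T_N\to1/\Xi(\xi)$.*

*(ii) For every $\varepsilon>0$ there is a two mode feedback policy, built from $u^*$ and an optimal feedback for an ergodic diffusion control problem, under which $\liminf\mathbb E_{x_N}\tau/R_N(x_N)\ge1-\varepsilon$.*

*(iii) If $p(s)/|p(s)|$ converges as $s\to-\infty$, then $R_N(x_N)/\mathcal T_N\to1$ along the full sequence.*

*Proof.* Theorem 5.2 shows that $\limsup R_N(x_N)/\mathcal T_N\le1/\Xi(\xi)$. Together with Proposition 6.3(i), this gives $\Xi(\xi)\le C$. Theorem 7.1 supplies policies whose lifetimes come arbitrarily close to $\mathcal T_N/\Xi(\xi)$. This proves (i) and (ii). In case (iii) every $\xi(s)$ is a positive multiple of $\xi$, so $\Xi(\xi)=1$ by Lemma 2.4. ∎

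From now on Conditions 2.1–2.3 are in force, $x_N\to a$, and $\xi_N\to\xi$.

## 3. Localization and Tightness

### 3.1. Behavior near the Equilibria

The unstable manifold of $(a,0)$ is Lagrangian, lies in $\{H=0\}$, and is tangent to the graph of $M^{-1}$. It is therefore locally the graph of the gradient of a smooth solution of $H(x,\nabla\varphi)=0$. We have $L(x,v)\ge\nabla\varphi\cdot v$, with equality along characteristics, so this solution is $V$. Thus $V$ is smooth near $a$ and $D^2V(a)=M^{-1}$.

By Condition 2.2(b), $V(\gamma(s))$ is the action of $\gamma$ up to time $s$. By dynamic programming, $H(x,\nabla V)=0$ near $\gamma$, and $p=\nabla V(\gamma)$.

**Lemma 3.1.** *Near $z$ there is a smooth function $w$, with $w(z)=0$ and $\nabla w(z)$ a positive multiple of $e$, that has the following properties.*

*(i) The graph of $-w\nabla w$ is the local stable manifold of $(z,0)$. In particular $H(x,-w\nabla w)=0$, and $z$ is exponentially stable for $b(x)=H_p(x,-w\nabla w)$.*

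*(ii) Near $z$ we have $D=\{w<0\}$, and trajectories starting in $\{w>0\}$ leave $\bar G$.*

*(iii) If $w(x)<0$ then $V(x)+\frac12w(x)^2\ge S$, with equality only on $\gamma$.*

*Proof.* Let $\lambda_z$ be the positive eigenvalue and $\Sigma_z=H_{pp}(z,0)$. The stable subspace of the linearized Hamiltonian system is the graph of $-2\lambda_z(e'\Sigma_ze)^{-1}ee'$. So the local stable manifold is the graph of $-\nabla W$ for a smooth $W$ with $W(z)=0$.

This graph contains $\mathcal W\times\{0\}$, where the hypersurface $\mathcal W$ is the local stable manifold of $z$ for $F$. Hence $W$ and $\nabla W$ vanish on $\mathcal W$, while the second normal derivative of $W$ is positive. It follows that $W=\frac12w^2$ with $w$ smooth, which proves (i).

Trajectories starting near $z$ with $w>0$ follow the branch that leaves $\bar G$, and those with $w=0$ converge to $z$. Since $z\in\partial D$, the other branch lies in $\bar D$. On that branch $V\le S$, so it lies in $D$ by Condition 2.2(a). This proves (ii).

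The orbit of $b$ from $x$ to $z$ has action $\frac12w(x)^2$. Now (iii) follows from Condition 2.2(b). ∎

Let $\mathcal B(r)$ be the open ball of radius $r$ about $z$. Fix $r_0$ so small that Lemma 3.1 and the constructions of Section 4.1 apply on $\mathcal B(8r_0)$, and that $p=-w\nabla w$ on the part of $\gamma$ in this ball, all of which belongs to a final arc along which $w$ increases. Fix $T$ with $\gamma([T,\infty))\subset\mathcal B(r_0)$. For small $\epsilon_0>0$ put
$$G'=\{x:\operatorname{dist}(x,\mathcal S\setminus D)>\epsilon_0\}\cup\{x\in\mathcal B(r_0):w(x)<\epsilon_0\}.$$
The *gate* is the set $\{x\in\bar{\mathcal B}(r_0):w(x)=\epsilon_0\}$.

We fix $\epsilon_0$ so small that $\gamma((-\infty,T])\cup\{a\}$ lies in the first of the two sets, and
$$V\ge S+c\quad\text{on the closure of }\partial G'\setminus\text{gate}.\tag{3.1}$$
To see that this is possible, suppose not. Then there are points $x_j\to x\in\partial D\setminus\{z\}$ with $V(x_j)\le S+o(1)$. Since $V$ is nonincreasing along the flow and continuous on $\mathcal S^\circ$, we get $V(F^1x)\le S$. This contradicts Condition 2.2(a).

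Let $\tau'\le\tau$ be the exit time from $G'$. Call the exit *bad* unless it occurs within $O(1/N)$ of the gate.

### 3.2. Large Deviation Estimates

For every closed set $\mathcal C$ of paths on a bounded time interval,
$$\limsup_N N^{-1}\log\sup\mathbb P(X\in\mathcal C)\le-\inf_{\mathcal C}I,\tag{3.2}$$
where the supremum is over initial states and admissible controls. Also, $I$ has compact level sets. This is the upper bound of [7]. Its proof uses exponential martingales and exponential tightness, so it is unaffected by a control whose effect on the rates vanishes uniformly. In particular the law of large numbers holds uniformly in the control. Estimates that are uniform in the control will also be applied conditionally at stopping times.

**Lemma 3.2.** *For each $\epsilon>0$, the expected time to enter $\{V\le\epsilon\}$ or leave $G$ is at most $e^{o(N)}$, uniformly in the initial state and the control.*

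*Proof.* Fix $\epsilon_1>0$. Cover the compact set $F^1(\mathcal S)\subset\mathcal S^\circ$ by finitely many balls of radius $\epsilon_1$ whose centers have trajectories that converge to $a$ or leave $\bar G$. With probability tending to one, $X_1$ is within $2\epsilon_1$ of a center.

A prescribed sequence of at most $C\epsilon_1N$ jumps then brings $X$ within $O(1/N)$ of that center. Each of these jumps is the next to occur, within time $1/N$, with conditional probability at least $c$. From the center, the law of large numbers finishes the job in bounded time. So an attempt of bounded duration succeeds with probability at least $e^{-C\epsilon_1N}$. ∎

Prescribing jumps in the same way shows that $\sup_xR_N(x)<\infty$ for large $N$. For a control started at $x_N$, define the occupation measure $\mu_N$ by
$$\int\varphi\,d\mu_N=\frac1{\mathbb E\tau'}\,\mathbb E\int_0^{\tau'}\varphi(X_t,U_t)\,dt .$$
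Dynkin's formula reads
$$\int\mathcal L_N^u\varphi\,d\mu_N=\frac{\mathbb E\varphi(X_{\tau'})-\varphi(x_N)}{\mathbb E\tau'}.\tag{3.3}$$

**Lemma 3.3.** *For any admissible controls:*

*(i) $\mathbb E\tau'\ge e^{N(S-o(1))}$.*

*(ii) For closed $E\subset\mathcal S$, $\mu_N(E)\le\exp(-N[\inf_EV\wedge S-o(1)])$.*

*(iii) $\mathbb P(\text{bad exit})/\mathbb E\tau'\le e^{-N(S+c)}$.*

*Proof.* Fix a small $\epsilon$ and let $O=\mathcal B(\epsilon)$. An excursion begins when $X$ leaves $\{V<2\epsilon\}$. It ends when $X$ enters $\{V\le\epsilon\}$, or at $\tau'$. The wait before an excursion exceeds $1$ with conditional probability at least $1/2$. So the expected number of excursions is at most $2\mathbb E\tau'$.

A trajectory of $F$ that stays in the closure of $G'$ converges to $a$ or to $z$. Hence there is $t_1$ such that every path staying in this closure, and outside $O\cup\{V<\epsilon\}$, for a time $t_1$ has action above $S+1$ (see [11, Ch. 4]). By (3.1), (3.2) and the triangle inequality for $d$, the following bounds hold for one excursion, up to factors $e^{N(C\epsilon+o(1))}$.

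- It meets $E$ with probability at most $\exp(-N\inf_EV\wedge S)$.
- It meets $O$ or leaves $G'$ with probability at most $e^{-NS}$.
- It makes a bad exit before meeting $O$ with probability at most $e^{-N(S+c)}$.
- After any departure from $O$, it makes a bad exit before returning to $O$ with probability at most $e^{-Nc}$.

By Lemma 3.2, the expected remaining duration of an excursion, and hence its expected remaining number of jumps, is at most $e^{o(N)}$. Summing over excursions and taking $\epsilon$ small gives (ii) and (iii). The last excursion leaves $G'$, so $1\le2\mathbb E\tau'\,e^{-N(S-C\epsilon-o(1))}$, which is (i). ∎

By continuity of $V$, part (ii) gives $\mu_N(\{x\})\le e^{-N(V(x)\wedge S-o(1))}$ uniformly on compact subsets of $\mathcal S^\circ$.

### 3.3. Tightness

Write $Y=\sqrt N(x-a)$.

**Lemma 3.4.** *There are $\kappa,\delta_0>0$ such that, for any admissible controls,*
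$$\int_{|x-a|\le\delta_0}e^{\kappa|Y|_*^2}d\mu_N\le C .$$
*The laws of $(Y,u)$ under $\mu_N$ are tight, and their limit points belong to $\mathcal P$.*

*Proof.* For small $\kappa$ and $\delta_0$, Taylor's formula gives
$$\mathcal L_N^ue^{\kappa|Y|_*^2}\le C-e^{\kappa|Y|_*^2}\quad\text{on }|x-a|\le2\delta_0 .\tag{3.4}$$
Apply (3.3) to this function multiplied by a cutoff that equals one on $|x-a|\le\delta_0$. For small $\kappa$, Lemma 3.3 shows that the cutoff terms, the initial term and the mass outside $|x-a|\le\delta_0$ are all exponentially small. This proves the bound and tightness. The last claim follows from (3.3), because $\mathcal L_N^u\varphi(Y)-\mathcal L^u\varphi(Y)\to0$ uniformly for $\varphi\in C_c^\infty$. ∎

## 4. Test Functions

### 4.1. Near the Saddle

Put $\alpha_\nu=\nu\cdot\nabla w$ and
$$\lambda=\sum_\nu\Gamma_\nu\int_0^{\alpha_\nu}ve^{-wv}dv>0,\qquad \hat q=\sum_\nu\eta_\nu\int_0^{\alpha_\nu}e^{-wv}dv,\qquad\hat u=\bar u(\hat q).$$
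Since $\hat q(z)$ is a positive multiple of $q_z$, the function $\hat u$ is smooth. The equation $H(x,-w\nabla w)=0$ gives
$$\sum_\nu\Gamma_\nu\int_0^{\alpha_\nu}e^{-wv}dv=0,\qquad b\cdot\nabla w=-\lambda w .$$
Also $H^1(x,-w\nabla w)=-w\hat q$, so $u^*(s)=\hat u(\gamma(s))$ on the final arc of $\gamma$.

Let $\mathcal D=b\cdot\nabla-\lambda$. For smooth $g_0$, the equation $\mathcal D\varphi=-g_0$ has the solution
$$\varphi(x)=\int_0^\infty g_0(x_t)\exp\Big(-\int_0^t\lambda(x_{t_1})\,dt_1\Big)dt,$$
where $x_t$ is the orbit of $b$ from $x$. This solution is smooth, because $z$ is exponentially stable for $b$.

For any smooth $\tilde w$ we have the exact identity
$$\mathcal L_N^u\Phi(\sqrt N\tilde w)=\sqrt N\,\frac{e^{-N\tilde w^2/2}}{\sqrt{2\pi}}\sum_\nu\Gamma^N_\nu(x,u)\int_0^{N[\tilde w(x+\nu/N)-\tilde w(x)]}e^{-\tilde w(x)v-\theta^2v^2/2}dv .\tag{4.1}$$
If $\tilde w=w+\theta w_1+\theta^2w_2$, the sum on the right equals
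$$\theta(\mathcal Dw_1+\hat q\cdot\hat u)+\theta^2(\mathcal Dw_2+g_2)+\theta(\hat q+O(\theta))\cdot(u-\hat u)+O(\theta^3).$$
Here $g_2$ is the coefficient of $\theta^2$ obtained when $u=\hat u$ and $w_2=0$. It is smooth and is determined by $w$ and $w_1$.

Solve $\mathcal Dw_1=-\hat q\cdot\hat u$ and then $\mathcal Dw_2=-g_2$, and set
$$\psi^\pm=\Phi\big(\sqrt N\,[w+\theta w_1+\theta^2(w_2\pm N^{-1/4})]\big).$$
The shift contributes $\mp\lambda\theta^2N^{-1/4}$ to the sum. By Condition 2.3, the term containing $u-\hat u$ is at least $-C\theta^3$. Hence, for large $N$, on $\mathcal B(5r_0)$,
$$\mathcal L_N^u\psi^-\ge0\quad\text{for all }u\in\Lambda,\qquad\mathcal L_N^{\hat u(x)}\psi^+\le0 .\tag{4.2}$$

Along the final arc of $\gamma$ we have $\frac d{ds}(ww_1)=-w\,\hat q\cdot\hat u=h(s)$. Therefore
$$\tfrac12w^2(\gamma(T))=S-V(\gamma(T)),\qquad (ww_1)(\gamma(T))=-\int_T^\infty h(s)\,ds .\tag{4.3}$$
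Finally, let $g$ be the affine function of $w$ with $g(\gamma(T))=0$ and $\nabla g(\gamma(T))\cdot\dot\gamma(T)=1$. It is an increasing function of $w$, and it is positive where $w\ge0$.

### 4.2. Along the Instanton

In this subsection all derivatives of $H$, $H^1$, $H^2$ are evaluated at $(\gamma(s),p(s))$. The matrix $H_{px}$ has entries $\partial_{p_i}\partial_{x_j}H$.

The zero section is invariant, so $p$ never vanishes. For $s\le t\le T+2$,
$$|p(s)|\asymp|\gamma(s)-a|,\qquad\frac d{ds}V(\gamma(s))\asymp|p(s)|^2,\qquad ce^{c(t-s)}\le\frac{|p(t)|}{|p(s)|}\le Ce^{C(t-s)} .\tag{4.4}$$
Put $\ell_N(s)=\sqrt N|p(s)|$. Note that $T-s_N=O(\log N)$.

The matrix $P(s)=D^2V(\gamma(s))$ solves the Riccati equation
$$\dot P+H_{xx}+PH_{px}+H_{px}'P+PH_{pp}P=0 .$$
Let $\Pi$ solve the same equation backward from
$$\Pi(T)=-\tfrac12D^2(w^2+g^2)(\gamma(T)),$$
and put $\Delta=P-\Pi$ and $\mathcal A=H_{px}+H_{pp}\Pi$.

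We claim that $\Delta(T)>0$. By Lemma 3.1(iii), $D^2(V+\frac12w^2)(\gamma(T))\ge0$. A vector in its kernel lifts to a vector tangent to both the unstable manifold of $(a,0)$ and the stable manifold of $(z,0)$. By Condition 2.2(c), it is a multiple of $\dot\gamma(T)$. Since $\nabla g\cdot\dot\gamma(T)=1$, the claim follows.

The inverse $\Delta^{-1}$ solves the linear equation
$$\tfrac d{ds}\Delta^{-1}=\mathcal A_P\Delta^{-1}+\Delta^{-1}\mathcal A_P'-H_{pp},\qquad\mathcal A_P=H_{px}+H_{pp}P .$$
As $s\to-\infty$, $\mathcal A_P$ tends exponentially fast to $-MA'M^{-1}$, whose eigenvalues have positive real part. So $\Delta^{-1}$ stays positive definite on $(-\infty,T]$ and tends exponentially fast to $M$. Consequently $\Pi$ exists on $(-\infty,T]$ and decays exponentially, and
$$cI\le\Delta\le CI,\qquad\dot\Delta+\Delta\mathcal A+\mathcal A'\Delta=-\Delta H_{pp}\Delta .\tag{4.5}$$

Next define $\varpi$ and $\beta$ by
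$$\dot\varpi+\mathcal A'\varpi+(H^1_x+H^1_p\Pi)'u^*=0,\qquad\varpi(T)=-\nabla(ww_1)(\gamma(T)),$$
$$\beta=\tfrac12\operatorname{Tr}(H_{pp}\Pi)+\tfrac12\varpi'H_{pp}\varpi+u^*\cdot H^1_p\varpi+H^2 .\tag{4.6}$$
Since $\mathcal A\to A$, both decay exponentially as $s\to-\infty$. The constant in Theorem 2.5 is
$$\mathcal K=2\pi|w|\exp\Big(\tfrac12w_1^2+ww_2-\int_{-\infty}^T\beta(s)\,ds\Big),\tag{4.7}$$
with $w,w_1,w_2$ evaluated at $\gamma(T)$.

Write $y=\sqrt N(x-\gamma(s))$. The traveling test function is
$$f_s(x)=\exp\Big(NV(\gamma(s))-\int_{-\infty}^s(\sqrt Nh+\beta)\,dt+\sqrt Np(s)\cdot y+\varpi(s)\cdot y+\tfrac12y'\Pi(s)y\Big),$$
and the *regret* of a control value is
$$r_N(s,u)=\sqrt N\,(q(s)\cdot u-h(s))\in[0,C\ell_N(s)].$$
The *tube* is the set $\{(s,x):s\le T,\ |x-\gamma(s)|<3\delta\}$. Here $\delta$ is small and fixed; finitely many smallness requirements are imposed on it below. In particular the tube lies in a compact subset of $G'\cap\mathcal S^\circ\cap\{V<S\}$.

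**Lemma 4.1.** *The following hold in the tube.*

*(i) For almost every $s$, $(\partial_s+\mathcal L_N^u)f_s=(r_N+e_N)f_s$, where*
$$|e_N(s,x,u)|\le Ce^{cs}\big[\,|u-u^*(s)|(1+|y|)+\theta(1+|y|^3)\big].$$

*(ii) $f_s(x)\le\exp(NV(x)-c|y|^2+C\sqrt N)$.*

*(iii) At time $s_N+s$ and $x=a+\theta Y$, locally uniformly in $(s,Y,u)$,*
$$f_{s_N+s}\to k(\xi(s),Y),\qquad r_N\to r(\xi(s),u),\qquad y\to Y-M\xi(s).$$
*Moreover $f_{s_N+s}\le C_s\exp(C_s|Y|+o(1)|Y|^2)$.*

*Proof.* A jump $\nu$ changes $\log f_s$ by exactly
$$\nu\cdot\big(p+\theta(\Pi y+\varpi)\big)+\tfrac12\theta^2\nu'\Pi\nu .$$
Expand $\mathcal L_N^uf_s/f_s$ in $\theta$ and add $\partial_s\log f_s$. The terms of order $N$ cancel because $H=0$ and $\frac d{ds}V(\gamma)=p\cdot\dot\gamma$. By Hamilton's equations, the terms of order $\sqrt N$ reduce to $r_N$.

At order one, the quadratic, linear and constant terms in $y$ cancel when $u=u^*$, by the definitions of $\Pi$, $\varpi$ and $\beta$. For general $u$ there remains
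$$(u-u^*)\cdot[H^1_xy+H^1_p(\Pi y+\varpi)].$$
This term, and every term of the Taylor remainder, contains a factor of order $|p|+|\Pi|+|\varpi|\le Ce^{cs}$. This proves (i).

Part (ii) follows from $\Delta\ge cI$ by expanding $V$ about $\gamma(s)$.

For (iii), note that $\dot p=-A'p+O(|p|^2)$ and $\gamma-a=Mp+O(|p|^2)$. Hence $\sqrt Np(s_N+s)\to\xi(s)$ and $NV(\gamma(s_N+s))\to\frac12\xi(s)'M\xi(s)$. Also $H^1(\gamma,p)=B'p+O(|p|^2)$, while $\Pi$, $\varpi$ and $\int\beta$ tend to zero. The integral of $\sqrt Nh$ converges by (4.4) and dominated convergence. ∎

### 4.3. The Escape Rate

Let $\epsilon_N(y)=C(N^{-1/4}+\theta|y|^3)$, with $C$ large. In the next statement $y$ refers to time $T$.

**Proposition 4.2.** *For any admissible controls,*
$$\frac{\mathcal T_N}{\mathbb E\tau'}\ge(1-o(1))\int_{|y|\le\log N}f_T\,d\mu_N-o(1).$$
*If the control equals $\hat u(X)$ whenever $X\in\mathcal B(4r_0)$, then also*
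$$\frac{\mathcal T_N}{\mathbb E\tau'}\le(1+o(1))\int_{|x-\gamma(T)|\le\delta}f_T\,e^{\epsilon_N(y)}d\mu_N+o(1).$$

*Proof.* Let $\vartheta$ be a smooth cutoff supported in $\mathcal B(4r_0)$ and equal to one on $\mathcal B(3r_0)$. We apply (3.3) to
$$\varphi^\pm=\vartheta\,\psi^\pm\,\Phi(\sqrt Ng).$$
These functions take values in $[0,1]$, vanish at $x_N$, and equal $1-o(1)$ near the gate. Call a term *negligible* if its $\mu_N$-integral is $O(e^{-N(S+c)})$.

Outside $\mathcal B(2r_0)$,
$$|\mathcal L_N^u\varphi^\pm|\le\exp\big(-\tfrac N2[(w^-)^2+(g^-)^2]+C\sqrt N\big).$$
On the closure of $G'\cap\mathcal B(5r_0)\setminus\mathcal B(2r_0)$ we have $w<0$, and $g<0$ at the points of $\gamma$. By Lemma 3.1(iii), $V\wedge S+\frac12w^2+\frac12(g^-)^2>S$ on this compact set. So this region is negligible by Lemma 3.3(ii).

Inside $\mathcal B(2r_0)$ we have $\mathcal L_N^u\varphi^\pm=\Phi(\sqrt Ng)\,\mathcal L_N^u\psi^\pm+\mathfrak c^\pm$, where
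$$\mathfrak c^\pm=N\sum_\nu\Gamma^N_\nu(x,u)\,\psi^\pm(x+\nu/N)\big[\Phi(\sqrt Ng(x+\nu/N))-\Phi(\sqrt Ng(x))\big].$$
The first term has the sign given by (4.2). The second satisfies
$$|\mathfrak c^\pm|\le\exp\big(-\tfrac N2[(w^-)^2+g^2]+C\sqrt N\big).$$
The function $V\wedge S+\frac12(w^-)^2+\frac12g^2$ exceeds $S$ except at $\gamma(T)$. Hence $\mathfrak c^\pm$ is negligible outside the ball $|x-\gamma(T)|\le\delta$.

On that ball $w\le-c$, and Mills' ratio gives
$$\psi^\pm=\frac{1+O(N^{-1/4})}{\sqrt{2\pi N}\,|w|}\exp\big(-\tfrac N2w^2-\sqrt Nww_1-\tfrac12w_1^2-ww_2\big),$$
$$\frac{\psi^\pm(x+\nu/N)}{\psi^\pm(x)}=e^{-w\alpha_\nu}+O(\theta).$$
Writing the increment of $\Phi(\sqrt Ng)$ as in (4.1), we obtain
$$\mathfrak c^\pm=\sqrt{N/2\pi}\;\psi^\pm\,e^{-Ng^2/2}\big[b\cdot\nabla g(\gamma(T))+O(\theta(1+|y|))\big].$$
Here $b\cdot\nabla g=1$ at $\gamma(T)$, so the bracket lies in $[\frac12,2]$ for small $\delta$.

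Now expand the exponent about $\gamma(T)$. The terminal values of $\Pi$ and $\varpi$ were chosen so that the terms linear and quadratic in $y$ match those of $\log f_T$. By (4.3) and (4.7), the constant terms give
$$\big|\log(\mathcal T_N\,\mathfrak c^\pm/f_T)\big|\le\epsilon_N(y).$$
The first assertion follows from (3.3) for $\varphi^-$. The second follows from (3.3) for $\varphi^+$ and Lemma 3.3(iii). ∎

## 5. Lower Bound

In this section we bound the escape rate from below for all controls.

Start the chain at time $s$ from a point $x$ of the tube, under any admissible control. Let $\sigma$ be its exit time from the tube, and put $y_t=\sqrt N(X_t-\gamma(t))$. Define a probability measure $\mathbb Q$ by
$$\frac{d\mathbb Q}{d\mathbb P}=\frac{f_{T\wedge\sigma}(X_{T\wedge\sigma})}{f_s(x)}\exp\Big(-\int_s^{T\wedge\sigma}(r_N+e_N)\,dt\Big).\tag{5.1}$$
Here $\sigma=\infty$ if the chain stays in the tube up to time $T$. Under $\mathbb Q$, and until $\sigma$, the rate of the jump $\nu$ is multiplied by $f_t(x+\nu/N)/f_t(x)$.

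Let $I_j=[s+j,s+j+1]\cap[s,T]$. Let $Z_j$ be the supremum of $|y_t|$ over $t\in I_j$ with $t<\sigma$, and $Z_j=0$ if there is no such $t$.

**Lemma 5.1.** *There is $c_1>0$ such that the following hold, uniformly in the control.*

*(i) If $a_j\ge0$ and $\bar a=\sum a_j\le c_1$, then*
$$\mathbb E^{\mathbb Q}\exp\Big(\sum_ja_jZ_j^2\Big)\le\exp\big(C\bar a(1+|y_s|^2)\big).$$

*(ii) Suppose $y_s$ is bounded and $T-s=O(\log N)$. Then, with $\mathbb Q$-probability tending to one, $\sigma>T$, $\sup_t|y_t|\le\log N$, and*
$$\int_s^T|e_N|\,dt\le o(1)\Big(1+\int_s^Tr_N\,dt\Big).$$

*Proof.* Under $\mathbb Q$ the process $y_t$ makes jumps $\theta\nu$ at rates $O(N)$, and its drift is $\mathcal Ay+O(1+\delta|y|)$. By (4.5), for small $\kappa_1$ and $\delta$, the function $\mathcal G=\exp(\kappa_1y'\Delta y)$ satisfies
$$(\partial_t+\mathcal L^{\mathbb Q})\mathcal G\le C-\mathcal G$$
in the tube. Hence $\mathbb E^{\mathbb Q}[\mathcal G_t;\,t<\sigma]\le\mathcal G_s+C$. The maximal inequality on $I_j$ then gives
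$$\mathbb Q(Z_j>v)\le C\exp(C|y_s|^2-2c_1v^2),\qquad v\ge0.\tag{5.2}$$
Thus $\mathbb E^{\mathbb Q}e^{c_1Z_j^2}\le Ce^{C|y_s|^2}$, and (i) follows from Hölder's inequality.

The first two claims of (ii) follow from (5.2) and a union bound. For the third, let
$$\omega_N(t)=\sup\{|u-u^*(t)|:r_N(t,u)\le N^{1/4}\}.$$
By Condition 2.3, $\omega_N(t)\to0$ for almost every $t$. Also $|u-u^*|\le\omega_N+CN^{-1/4}r_N$. On the event $\sup|y_t|\le\log N$, Lemma 4.1(i) gives
$$\int_s^T|e_N|\,dt\le C\int_s^Te^{ct}\omega_N(t)(1+|y_t|)\,dt+CN^{-1/4}\log N\int_s^Tr_N\,dt+o(1).$$
The first term tends to zero in probability, by (5.2) and dominated convergence. ∎

**Theorem 5.2.** *For any admissible controls, $\liminf\mathcal T_N/\mathbb E\tau'\ge\Xi(\xi)$. Moreover $\limsup R_N(x_N)/\mathcal T_N\le1/\Xi(\xi)$.*

*Proof.* Fix $K$ and $\rho_1$. Put $t_0=T-s_N-K$ and $\varphi=f_T1_{\{|y|\le\log N\}}$. Since $r_N\ge0$, (5.1) and Lemma 5.1(ii) show that on the event $\{t<\tau',\ \sqrt N|X_t-a|<\rho_1\}$,
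$$\mathbb E\big[\varphi(X_{t+t_0});\,t+t_0<\tau'\,\big|\,\mathcal F_t\big]\ge(1-o(1))f_{s_N+K}(X_t).$$
Integrating over $t$ gives
$$\int\varphi\,d\mu_N\ge(1-o(1))\int_{|Y|<\rho_1}f_{s_N+K}\,d\mu_N .$$
Pass to a subsequence that realizes the lower limit and along which the law of $(Y,u)$ converges to some $\mu\in\mathcal P$. By Proposition 4.2 and Lemma 4.1(iii),
$$\liminf\frac{\mathcal T_N}{\mathbb E\tau'}\ge\int_{|Y|<\rho_1}k(\xi(K),Y)\,d\mu .$$
Letting $\rho_1\to\infty$ gives the lower bound $R(\xi(K))$. Letting $K\to\infty$ proves the first claim.

In particular $\mathbb E\tau'\le(1+o(1))\mathcal T_N$, so a bad exit has probability $o(1)$ by Lemma 3.3(iii). From the gate, $X$ leaves $G$ within a bounded time with probability $1-o(1)$.

By Lemma 3.2 and a diagonal argument, there is a sequence $\bar\epsilon_N\to0$ such that the expected time to enter $\{V\le\bar\epsilon_N\}$ or leave $G$ is $e^{o(N)}$. Let $R'_N$ be the supremum of $\mathbb E\tau'$ over all controls and all initial states in that set, and let $R_N^*=\sup_xR_N(x)<\infty$. Then
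$$R_N^*\le e^{o(N)}+R_N'+C+o(1)R_N^* .$$
Applying the first claim to controls and initial states that nearly attain $R'_N$ completes the proof. ∎

## 6. Feedback Controls

### 6.1. Policies with Two Modes

For each $x$ choose $t_N(x)$ with $|x-\gamma(t_N(x))|\le\operatorname{dist}(x,\gamma(\mathbb R))+1/N$. The *outer feedback* is $\hat u(x)$ on $\mathcal B(4r_0)$ and $u^*(t_N(x))$ elsewhere. Away from the saddle, it applies the control that is best at the nearest point of the instanton.

Fix $\rho_0$ so large that, for $|Y|_*\ge\rho_0$ and all $u$,
$$\mathcal L^u\log|Y|_*\le-c,\qquad\mathcal L^u|Y|_*^2\le-1,\qquad\mathcal L_N^u|Y|_*^2\le-1,$$
the last inequality for $|x-a|\le2\delta_0$.

Given $\rho>2\rho_0$ and a measurable map $\pi:\mathbb R^n\to\Lambda$, the *two mode policy* is defined as follows.

- In mode $i=1$ it applies $\pi(Y)$, and it switches to mode 2 when $|Y|_*\ge\rho$.
- In mode $i=2$ it applies the outer feedback, and it switches to mode 1 when $|Y|_*\le\rho_0$.

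It starts in mode 2 unless $|Y|_*\le\rho_0$. The pair $(X,i)$ is Markov. We include the mode among the variables of $\mu_N$, and (3.3) holds for functions of $(x,i)$.

Let $\mathfrak n_N$ be the expected number of switches from mode 1 to mode 2 before $\tau'$, divided by $\mathbb E\tau'$. The corresponding quantity for reverse switches differs from it by at most $1/\mathbb E\tau'$.

**Lemma 6.1.** *For large $\rho$, uniformly in $\pi$,*
$$\limsup_N\mathfrak n_N\le Ce^{-\kappa\rho^2},\qquad\limsup_N\mu_N(i=2)\le C\rho^2e^{-\kappa\rho^2}.$$

*Proof.* Apply (3.3) to $e^{\kappa|Y|_*^2}1_{\{i=1\}}$. By (3.4), this gives $\mathfrak n_N(e^{\kappa\rho^2}-e^{\kappa\rho_0^2})\le C+o(1)$. Next apply it to $|Y|_*^2\,1_{\{i=2\}}$, cut off as in Lemma 3.4. This gives $\mu_N(i=2)\le(\rho+1)^2\,\mathfrak n_N+o(1)$. ∎

### 6.2. Regret of the Outer Feedback

Fix $K$. Choose $K'=K'(\rho)\ge K$, tending to infinity with $\rho$, so that
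$$\sqrt N|\gamma(t)-a|_*\ge2\rho\quad\text{for }t\in[s_N+K',T]$$
and large $N$. This is possible by (4.4). Let $\hat r_N=0$ when $i=1$ and $t\le s_N+K'$, and let $\hat r_N=r_N$ otherwise. For the outer feedback used alone, put $i\equiv2$.

**Lemma 6.2.** *Under either policy, pathwise,*
$$\int_{I_j\cap[s,\sigma)}\hat r_N\,dt\le\frac{C(1+Z_j^2)}{\ell_N(s+j)} .$$

*Proof.* Write $\ell=\ell_N(s+j)$. If $1+Z_j>c\ell$, the claim follows from $r_N\le C\ell$. Suppose therefore that $1+Z_j\le c\ell$, with $c$ small. By the choice of $K'$ and (4.4), mode 1 is then impossible at times in $I_j$ after $s_N+K'$. So only the outer feedback contributes.

If $X_t\in\mathcal B(4r_0)$, optimality of $\hat u(X_t)$ for $\hat q(X_t)$ gives
$$r_N\le C\sqrt N\,\big(\hat q(\gamma(t))-\hat q(X_t)\big)\cdot\big(\hat u(X_t)-\hat u(\gamma(t))\big)\le C\theta|y_t|^2\le CZ_j^2/\ell .$$

Otherwise the control is $u^*(t')$ with $t'=t_N(X_t)$, and $|\gamma(t')-\gamma(t)|\le\theta(2Z_j+1)$. Hence
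$$|V(\gamma(t'))-V(\gamma(t))|\le C|p(t)|\,\theta(1+Z_j).$$
By (4.4), it follows that $|t'-t|\le\varsigma:=C(1+Z_j)/\ell\le1$.

On the interval obtained by enlarging $I_j$ by $1$ on each side, $|q|+|\dot q|+|\ddot q|\le C\theta\ell$. Subtract from every function $t\mapsto q(t)\cdot u$ one fixed quadratic, of size $C\theta\ell$, that makes all of them concave. Their minimum $\tilde h$ is concave, and the measure $\mathfrak m=-\tilde h''$ has mass at most $C\theta\ell$ on the enlarged interval.

The concave function corresponding to $u^*(t')$ touches $\tilde h$ from above at $t'$, and it lies below its own tangent line there. Therefore
$$q(t)\cdot u^*(t')-h(t)\le\varsigma\,\mathfrak m([t-\varsigma,t+\varsigma]).$$
Multiplying by $\sqrt N$ and integrating over $I_j$ gives at most $C\ell\varsigma^2\le C(1+Z_j^2)/\ell$. ∎

### 6.3. Escape Rate under Feedback Controls

In what follows, $o_\rho(1)$ denotes a quantity that tends to zero as $\rho\to\infty$ with $K$ fixed, uniformly in $\pi$.

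**Proposition 6.3.** *There is $K_0$ such that the following hold.*

*(i) Under the outer feedback alone, $\limsup\mathcal T_N/\mathbb E\tau'\le C$.*

*(ii) Let $K\ge K_0$ and use a two mode policy. Along any subsequence on which the law of $(Y,u,i)$ under $\mu_N$ converges to some $\mu$,*
$$\limsup\frac{\mathcal T_N}{\mathbb E\tau'}\le\int k(\xi(K),Y)\,d\mu+C\mathcal J+\frac C{|\xi(K)|}+o_\rho(1),$$
*where*
$$\mathcal J=\int_K^{K'}\!\!\int_{i=1}k(\xi(s),Y)\,r(\xi(s),u)\,d\mu\,ds .$$

*Proof.* For $s\in[s_N+K,T]$, define
$$\Theta_s(x,i)=\mathbb E^{\mathbb Q}_{s,x,i}\exp\Big(\int_s^{T\wedge\sigma}(\hat r_N+e_N)\,dt+\epsilon_N(y_T)1_{\{\sigma>T\}}\Big).$$

*Step 1: bounds on $\Theta$.* In the tube, $|e_N|\le e^{ct}(C_\delta+C\delta|y|^2)$ and $\epsilon_N(y)\le C+C\delta|y|^2$. By Lemma 6.2 and (4.4), the exponent is at most $C_\delta+\sum a_jZ_j^2$, with $\sum a_j\le C(\delta+1/\ell_N(s))$. For small $\delta$ and large $K_0$, Lemma 5.1(i) gives
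$$\Theta_s\le C_\delta\exp\big(C(\delta+1/\ell_N(s))|y|^2\big).\tag{6.1}$$
A bound of the same form holds for the second moment of the integrand.

Now let $s\in[K,K']$ and let $y$ be bounded. The total regret is tight under $\mathbb Q$, because the part omitted from $\hat r_N$ is bounded by a constant depending on $K'$. By Lemma 5.1(ii), the contributions of $e_N$ and $\epsilon_N$ tend to zero in probability. Uniform integrability and Lemma 5.1(i) then give, uniformly for bounded $y$,
$$\Theta_{s_N+s}\le\exp\Big(\frac{C(1+|y|^2)}{|\xi(s)|}\Big)+o(1).\tag{6.2}$$

We also claim that, uniformly for bounded $y$,
$$\limsup_N\Theta_{s_N+K}(x,1)\le1+o_\rho(1).\tag{6.3}$$
Indeed, fix $j_0$. By (5.2), with probability $1-o_\rho(1)$ the mode remains 1 during the first $j_0$ intervals $I_j$, and then $\hat r_N$ vanishes on them. By Lemma 6.2, the later intervals contribute at most $C_ye^{-cj_0}$ in expectation. Uniform integrability gives (6.3).

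*Step 2: transport along the tube.* Let $\chi_s(x)$ be a smooth cutoff that equals one for $|x-\gamma(s)|\le\delta$ and vanishes for $|x-\gamma(s)|\ge2\delta$. Put $E_s=\chi_sf_s\Theta_s$. Let $\mathcal L_N$ be the generator of $(X,i)$. The Feynman–Kac equation for $\Theta$ and Lemma 4.1(i) give
$$(\partial_s+\mathcal L_N)(f_s\Theta_s)=(r_N-\hat r_N)f_s\Theta_s$$
near the support of $\chi_s$. By (3.3),
$$\frac d{ds}\int E_s\,d\mu_N=\int(r_N-\hat r_N)E_s\,d\mu_N+\frac{E_s(x_N,i_0)}{\mathbb E\tau'}+\text{cutoff terms},$$
where $i_0$ is the initial mode.

By Lemma 4.1(ii) and (6.1), $f_s\Theta_s\le\exp(NV(x)-c|y|^2+C\sqrt N)$ when $\delta$ is small and $K_0$ is large. The cutoff terms are supported where $|y|\ge\delta\sqrt N/2$. By Lemma 3.3, they and the initial term are exponentially small.

Integrate from $s_N+K$ to $T$, an interval of length $O(\log N)$. Since $\Theta_T=e^{\epsilon_N(y)}$, Proposition 4.2 gives
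$$(1-o(1))\frac{\mathcal T_N}{\mathbb E\tau'}\le\int E_{s_N+K}\,d\mu_N+\int_{s_N+K}^{s_N+K'}\!\!\int_{i=1}r_NE_s\,d\mu_N\,ds+o(1).\tag{6.4}$$

*Step 3: passage to the limit.* By (6.1) and Lemmas 3.4 and 4.1(iii), $E_{s_N+K}$ is uniformly integrable under $\mu_N$, uniformly in $\rho$ and $\pi$. With $K=K_0$ and $i\equiv2$, this proves (i). For a two mode policy, (6.3) and Lemma 6.1 show that the first term in (6.4) has upper limit at most
$$\int k(\xi(K),Y)\,d\mu+o_\rho(1).$$

In mode 1 the variable $Y$ is bounded. By (6.2) and Lemma 4.1(iii), the second term has upper limit at most
$$\int_K^{K'}\!\!\int_{i=1}k(\xi(s),Y)\,r(\xi(s),u)\exp\Big(\frac{C(1+|Y-M\xi(s)|^2)}{|\xi(s)|}\Big)d\mu\,ds .$$
Choose $C_1$ large in terms of the constants in (2.2), and split the integral according to whether $|Y-M\xi(s)|^2\le C_1|\xi(s)|$.

On that set the exponential factor is bounded by a constant independent of $K$ and $\rho$, so the contribution is at most $C\mathcal J$. On its complement we use $r\le C|\xi(s)|$ and (2.2), which applies because the $(Y,u)$-marginal of $\mu$ lies in $\mathcal P$. For large $K_0$ this contribution is at most
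$$C\int_K^\infty|\xi(s)|e^{-|\xi(s)|}ds\le\frac C{|\xi(K)|}.$$
This proves (ii). ∎

## 7. Near Optimal Feedback Control

By Theorem 5.2 and Proposition 6.3(i), $\Xi=\Xi(\xi)$ is finite. It remains to choose $\pi$. Given $K$ and $\rho$, define the running cost
$$\mathsf c(Y,u)=\chi(Y)\Big[k(\xi(K),Y)+\int_K^{K'}k(\xi(s),Y)\,r(\xi(s),u)\,ds\Big],$$
where $\chi$ is a smooth compactly supported cutoff equal to one on $|Y|_*\le\rho+1$. By (2.1),
$$\lambda_*:=\inf_{\mu\in\mathcal P}\int\mathsf c\,d\mu\le R(\xi(K'))\le\Xi .$$

The cost is bounded, continuous, and Lipschitz in $Y$, and $|Y|_*^2$ is a Lyapunov function for all controls. By the theory of ergodic control in the stable case [2, §3.7], there is $v\in C^2(\mathbb R^n)$ with $v=o(|Y|^2)$ and
$$\min_{u\in\Lambda}[\mathcal L^uv+\mathsf c(\cdot,u)]=\lambda_* .\tag{7.1}$$
Let $\pi$ be a measurable minimizer in (7.1).

**Theorem 7.1.** *Given $\varepsilon>0$, one can choose $K$ and then $\rho$ so that, under the two mode policy with this $\pi$,*
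$$\limsup\frac{\mathcal T_N}{\mathbb E\tau}\le\limsup\frac{\mathcal T_N}{\mathbb E\tau'}\le\Xi+C\varepsilon .$$

*Proof.* We first show that
$$\sup_{|Y|_*\le\rho_0}v-\inf_{|Y|_*\le\rho+1}v\le C_K(1+\log\rho).\tag{7.2}$$
We have $\mathcal L^{\pi(Y)}v\le\Xi$. So for large $C$ and every $\epsilon>0$, the function $v+C\log|Y|_*+\epsilon|Y|_*^2$ has no local minimum in $\{|Y|_*>\rho_0\}$. It also tends to infinity. Letting $\epsilon\to0$ gives
$$v\ge v_0-C\log^+(|Y|_*/\rho_0),\qquad v_0=\min_{|Y|_*\le\rho_0}v .$$

On $|Y|_*\le2\rho_0$, the function $v-v_0+C\log2$ is nonnegative and solves a linear elliptic equation with bounded drift. The right side of that equation is bounded independently of $\rho$, because $\int_K^\infty k(\xi(s),Y)|\xi(s)|\,ds$ is locally bounded in $Y$. Harnack's inequality [12, Theorems 9.20 and 9.22] gives $v\le v_0+C_K$ on $|Y|_*\le\rho_0$. This proves (7.2).

Choose $K\ge K_0$ with $R(\xi(K))\ge\Xi-\varepsilon$ and $1/|\xi(K)|\le\varepsilon$. Pass to a subsequence that realizes the upper limit and along which the law of $(Y,u,i)$ converges to some $\mu$.

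Apply (3.3) to $v(Y)1_{\{i=1\}}$. In mode 1 we have $\mathcal L_N^{\pi(Y)}v=\lambda_*-\mathsf c+o(1)$, uniformly. The mode switches are controlled by Lemma 6.1 and (7.2). We obtain
$$\int_{i=1}k(\xi(K),Y)\,d\mu+\mathcal J=\int_{i=1}\mathsf c\,d\mu\le\lambda_*+C_Ke^{-\kappa\rho^2}(1+\log\rho)\le\Xi+o_\rho(1).$$
By Lemmas 3.4 and 6.1, $\int_{i=2}k(\xi(K),Y)\,d\mu=o_\rho(1)$. Hence
$$\int k(\xi(K),Y)\,d\mu+\mathcal J\le\Xi+o_\rho(1).$$

The $(Y,u)$-marginal of $\mu$ lies in $\mathcal P$, so the first term is at least $R(\xi(K))\ge\Xi-\varepsilon$. Therefore $\mathcal J\le\varepsilon+o_\rho(1)$. Proposition 6.3(ii) now gives
$$\limsup\frac{\mathcal T_N}{\mathbb E\tau'}\le\Xi+C\varepsilon+o_\rho(1),$$
and we take $\rho$ large. ∎

## 8. Examples

**A network with controlled arrivals.** In the network of [1] and [6, §7], the state $j$ of a node lists its numbers of jobs of each class. Suppose the arrival rate of class $l$ is changed by $\theta u_l$, with $|u_l|\le u_{\max}$. Condition 2.1 holds. Writing $j+e_l$ for the state after an admission,
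$$q_l(s)=\sum_j\gamma_j(s)\big(e^{p_{j+e_l}(s)-p_j(s)}-1\big),\qquad S_1=u_{\max}\sum_l\int_{-\infty}^\infty|q_l(s)|\,ds,$$
where the first sum is over states with room for a class $l$ job. The outer feedback lowers the arrival rate of a class as far as possible where the instanton uses an excess of its admissions. It raises the rate where the instanton uses a deficit. Conditions 2.2 and 2.3 are hypotheses on the deterministic problem for the given parameters, and we have not verified them for this network.

**A model with $\Xi>1$.** Consider a cyclic Potts dynamics, of the kind studied in [14]. There are three states, and a particle in state $i$ moves to $i+1\pmod 3$ at rate
$$\exp(-\beta_0x_i-h_01_{\{i=1\}})+\theta u_i,$$
where $u$ lies in the unit ball of $\mathbb R^3$. Put
$$\mathcal F(x)=\sum_ix_i\log x_i-\tfrac{\beta_0}2\sum_ix_i^2-h_0x_1 .$$
Then $\Gamma_i=e^{\partial_i\mathcal F-1}$, so $H(x,\nabla\mathcal F)=0$ and $\mathcal F$ is a strict Lyapunov function.

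Take $\beta_0$ slightly below $3$ and $h_0>0$ small. Then $\mathcal F$ is a Morse function with a minimum $a$ near the barycenter, three further minima, and three saddles, one of which, $z$, is strictly the lowest (see [14] for this landscape). Let $G$ be the complement of small closed balls around the other minima.

We have $L(x,v)\ge\nabla\mathcal F\cdot v$, with equality only for $v=H_p(x,\nabla\mathcal F)$. Hence $V\ge\mathcal F-\mathcal F(a)$, with equality on the component of $\{\mathcal F<\mathcal F(z)\}$ that contains $a$. The only optimal path is the orbit of $H_p(x,\nabla\mathcal F)$ from $a$ to $z$. This vector field has a one dimensional stable manifold at $z$, which gives the nondegeneracy in Condition 2.2(c). Condition 2.3 holds because $\Lambda$ is a ball, $q(s)\neq0$ and $q_z\ne0$.

When $h_0=0$, the matrix $A$ is a positive multiple of the generator of a three-cycle, restricted to the tangent plane. Its eigenvalues are therefore nonreal, and they remain so for small $h_0$. The direction of $B'\xi(s)$ rotates, so no control is optimal for all $s$. By Lemma 2.4, $\Xi(\xi)>1$ for every $\xi\neq0$. In this model the optimal lifetime falls short of $\mathcal T_N$, and the diffusion control problem determines by how much.
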